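\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathsf Z}
\renewcommand{\SS}{\mathsf S}
\newcommand{\cC}{\mathscr C}
\newcommand{\fF}{\mathscr F}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The income fluctuation problem revisited]{The Income Fluctuation
Problem Revisited: Short Proofs of Optimality, Ergodicity and Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Stachurski and Toda (2020) study household saving when discounting, returns
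and income depend on a common Markov state. We give short proofs of their main
results. (a) Time iteration has an explicit min--max formula, which yields their
theorem on existence, uniqueness and computability of the optimal policy in
full. (b) Their ergodicity theorem also follows in full, with their mixing
condition on income replaced by aperiodicity of the exogenous state. (c) Their
Pareto lower bound follows from an induction over wealth brackets, provided that
no state destroys savings with certainty. This proviso is absent from the
original statement, and an example shows that it cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Variation in patience and in returns on assets is a leading explanation for the
concentration of wealth (Krusell and Smith, 1998; Benhabib, Bisin and Zhu,
2015). Quantitative work on this explanation relies on three facts: the
household problem has a unique solution that can be computed, the resulting
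wealth process is ergodic, and its stationary distribution can have a heavy
tail. The standard reference for all three is Ma, Stachurski and Toda (2020),
henceforth MST.\footnote{Numbered references to MST follow the version of
arXiv:1905.13045 dated January 30, 2020.} The central result there is
Theorem~2.2, on optimality. Theorems~3.1--3.3 build on it to describe the
evolution of wealth.

The proofs are long, for three reasons. One is that the time iteration operator
$T$ is defined implicitly. Its continuity is obtained from a parametric fixed
point theorem. Its contraction property requires a conjugate operator, a
monotonicity lemma and an inductive form of Blackwell's condition. Optimality of
the fixed point then rests on a verification theorem whose proof is omitted.
Another reason is that ergodicity is reached through nine lemmas, which treat
discrete and continuous income as separate cases. The last is that the tail
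bound passes through a randomly stopped auxiliary process and the Tauberian
results of Beare and Toda (2022).

This paper removes these steps. Our starting point is the identity
\begin{equation}\label{eq:minmax}
  u'\big(Tc(a,z)\big)=\min_{0\le s<a}\,\max\big\{u'(a-s),\;g_c(s,z)\big\},
\end{equation}
where $g_c(s,z)$ is the expected discounted marginal return to saving $s$ when
policy $c$ is followed tomorrow. The right side is explicit in $g_c$, and taking
maxima and minima does not increase uniform distances. The contraction property
is therefore immediate. The same formula gives monotonicity, and a linear lower
bound on consumption comes from trying one value of $s$. A telescoping sum then
shows that the fixed point is the only optimal policy.

For ergodicity we use the fact that a household that saves nothing forgets its
past wealth. The Euler equation forces this to happen with positive probability
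in some exogenous state, and we never need to know which one. No mixing
condition on income is required. This also closes a gap: MST's argument needs
the constraint to bind in a prescribed state, which can fail
(Example~\ref{ex:bind}).

For the tail, we compare the stationary survival function with a power function,
one wealth bracket at a time. Here we add a nondegeneracy condition on returns,
without which MST's Theorem~3.3 is false (Example~\ref{ex:tail}). Their
Theorems~2.2, 3.1 and 3.2 are proved with nothing added. Our proofs of these four
theorems invoke no result of MST. Beyond textbook analysis and linear algebra,
they use only Harris's theorem and the standard limit theorems for Markov
chains, which are stated in Appendix~\ref{s:prelim}.

The closest work on optimality is Toda (2021), which gives the simplest earlier
proof of the contraction property that we know. It replaces MST's induction by
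Perov's fixed point theorem, but takes well-posedness, monotonicity and
discounting of the operator from lemmas in MST and in Ma and Toda (2021), and
refers to the latter paper for optimality. Formula \eqref{eq:minmax} replaces
both those lemmas and Perov's theorem. The operator is due to Coleman (1990) and
the metric to Li and Stachurski (2014). The formula is a version of the familiar
rule for the slope of a supremal convolution of concave functions, although we
have not seen it applied to $T$. The telescoping argument is classical (see
Stokey, Lucas and Prescott, 1989, Theorem~4.15).

Our treatment of ergodicity is related to A\c{c}{\i}kg\"oz (2018) and Ma,
Stachurski and Wu (2026), who obtain stability from a binding constraint when
returns are constant, and to Foss, Shneer, Thomas and Worrall (2018), who combine
monotonicity with regeneration on a compact state space. The linear bound on
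saving, the Euler equation argument in Lemma~\ref{l:bind}, and the idea of
keeping only growth factors above one in the tail bound come from MST. We reprove
what we use.

Section~\ref{s:opt} treats optimality and Section~\ref{s:dyn} treats wealth
dynamics. Section~\ref{s:ex} contains the two examples and Section~\ref{s:con}
concludes. The proofs are in the appendices.

\section{The Household Problem and Optimality Results}\label{s:opt}

The model and the assumptions in this section are those of MST.

\subsection{Problem Statement}

Given $(a_0,Z_0)=(a,z)$, a household maximizes
$\EE\sum_{t\ge0}B_t\,u(c_t)$ subject to
\begin{equation}\label{eq:budget}
  a_{t+1}=R_{t+1}(a_t-c_t)+Y_{t+1},\qquad 0\le c_t\le a_t,
\end{equation}
where $B_0=1$ and $B_t=\beta_1\cdots\beta_t$. Discount factors, returns and
income are
\[
  \beta_t=\beta(Z_t,\varepsilon_t),\qquad R_t=R(Z_t,\zeta_t),\qquad
  Y_t=Y(Z_t,\eta_t)
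\]
for nonnegative measurable functions $\beta$, $R$ and $Y$. Here $\{Z_t\}$ is an
irreducible Markov chain on a finite set $\ZZ$ with transition matrix $P$. The
three innovation sequences are {\sc iid} and independent of each other and of the
chain.

Utility $u\colon\RR_+\to\RR\cup\{-\infty\}$ is increasing. On $(0,\infty)$ it is
finite and twice differentiable, with $u'>0$ and $u''<0$. Moreover
$u'(0):=u'(0+)=\infty$ and $u'(\infty)<1$. Hats mark next period values, and
$0\cdot\infty=0$. Subscripts on $\EE$ and $\PP$ give the initial state. Without a
subscript, $Z_0$ has the stationary distribution $\pi$ of $P$.

\subsection{Key Conditions}

For a nonnegative process $\varphi_t=\varphi(Z_t,\varepsilon_t,\zeta_t)$ with
finite mean,\footnote{Finiteness of the mean is part of any condition on
$G_\varphi$. The same is true in MST, where $G_\varphi$ is the spectral radius of
a real matrix built from these means.} let
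\[
  G_\varphi:=\lim_{n\to\infty}(\EE\,\varphi_1\cdots\varphi_n)^{1/n}.
\]
The following assumption is maintained throughout the paper.

\begin{assumption}\label{a:opt}
$G_\beta<1$, $G_{\beta R}<1$, $\EE\,Y_t<\infty$ and $\EE\,u'(Y_t)<\infty$.
\end{assumption}

\subsection{Optimality: Definitions}

Let $\SS_0:=(0,\infty)\times\ZZ$. A \emph{feasible policy} is a Borel function
$c$ on $\SS_0$ with $0\le c(a,z)\le a$. Its value is
$V_c(a,z):=\EE_{a,z}\sum_t B_t\,u(c(a_t,Z_t))$. It is \emph{optimal} if
$V_c\ge V_d$ on $\SS_0$ for every feasible $d$.

Let $\cC$ consist of the feasible policies that are continuous, strictly positive
and increasing in $a$, and for which $u'(c(a,z))-u'(a)$ is bounded. Give $\cC$
the metric
\[
  \rho(c,d):=\sup_{\SS_0}|u'\circ c-u'\circ d|.
\]
For $c\in\cC$ and $s\ge0$, set
\begin{equation}\label{eq:g}
  g_c(s,z):=\EE_z\,\hat\beta\hat R\,u'\big(c(\hat Rs+\hat Y,\hat Z)\big).
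\end{equation}
The \emph{time iteration operator} $T$ takes $Tc(a,z)$ to be the solution
$\xi\in(0,a]$ of
\begin{equation}\label{eq:T}
  u'(\xi)=\max\{g_c(a-\xi,z),\,u'(a)\}.
\end{equation}

\subsection{Existence and Computability of Optimal Consumption}

The next proposition contains all that we need to know about $T$.

\begin{proposition}[Min--max formula]\label{p:minmax}
For each $c\in\cC$, equation \eqref{eq:T} has exactly one solution, and it is
given by \eqref{eq:minmax}. Moreover, $Tc\in\cC$ and $a-Tc(a,z)$ is increasing
in $a$.
\end{proposition}

It leads directly to MST's Theorem~2.2.

\begin{theorem}[Optimality]\label{t:opt}
Let $\theta_n:=\max_z\EE_z\prod_{t=1}^n\beta_tR_t$. Then $\theta_n\to0$ and
\begin{equation}\label{eq:contr}
  \rho(T^nc,T^nd)\le\theta_n\,\rho(c,d)\qquad(c,d\in\cC),
\end{equation}
so $T^n$ is a contraction on $(\cC,\rho)$ for all large $n$. Furthermore,
\begin{enumerate}
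\item $T$ has exactly one fixed point $c^*$ in $\cC$;
\item $c^*$ is optimal, and no other feasible policy is optimal;
\item $\rho(T^kc,c^*)\to0$ as $k\to\infty$ for every $c\in\cC$.
\end{enumerate}
\end{theorem}

Part (2) is stronger than the original, which asserts uniqueness within $\cC$.

\section{Stationarity, Ergodicity, and Tail Behavior}\label{s:dyn}

Put $c^*(0,z):=0$ and let $\sigma(a,z):=a-c^*(a,z)$ be optimal saving. The state
$X_t:=(a_t,Z_t)$ is a Markov chain on $\SS:=\RR_+\times\ZZ$ with
\begin{equation}\label{eq:law}
  a_{t+1}=R_{t+1}\,\sigma(a_t,Z_t)+Y_{t+1}.
\end{equation}
Let $Q$ be its stochastic kernel. We write $Qf(x)=\EE_xf(X_1)$ and
$\psi(f)=\int f\,d\psi$.

\subsection{Stationarity}

The next condition and result are MST's Assumption~3.1 and Theorem~3.1.

\begin{assumption}\label{a:stat}
For some $\bar s\in[0,1)$ we have $\bar s\,G_R<1$ and
$\EE_z\,\hat\beta\hat R\,u'(\hat R\bar sa)\le u'(a)$ on $\SS_0$.
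\end{assumption}

\begin{theorem}[Stationarity]\label{t:stat}
Under Assumption~\ref{a:stat}, $Q$ has a stationary distribution.
\end{theorem}

\subsection{Ergodicity}

Let $V(a,z):=1+a$.

\begin{theorem}[Ergodicity and mixing]\label{t:erg}
Suppose that Assumption~\ref{a:stat} holds and $P$ is aperiodic. Then $Q$ has a
unique stationary distribution $\psi$, and there are $M<\infty$ and $\delta<1$
such that the following hold for every $x\in\SS$.
\begin{enumerate}
\item For all $t\geq 0$,
\begin{equation}\label{eq:Verg}
  \sup_{|f|\le V}|Q^tf(x)-\psi(f)|\le M\delta^tV(x).
\end{equation}
In particular, $\|Q^t(x,\cdot)-\psi\|_{TV}\le M\delta^tV(x)$.
\item If $\psi(|h|)<\infty$, then $n^{-1}\sum_{t=1}^nh(X_t)\to\psi(h)$
$\PP_x$-almost surely.
\item The chain is $V$-geometrically mixing:\footnote{This is the definition in
Meyn and Tweedie (2009) that MST's proof invokes. The display in their Appendix~A
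interchanges the date and the lag.} if $f^2,h^2\le V$ and $k,t\ge0$, then
\[
  |\operatorname{Cov}_x(f(X_k),h(X_{k+t}))|\le M\delta^tV(x).
\]
If $h^2/V$ is bounded and the constant
\[
  \gamma_h^2:=\operatorname{Var}_\psi h(X_0)
  +2\sum_{t\ge1}\operatorname{Cov}_\psi(h(X_0),h(X_t))
\]
is positive, then $(n\gamma_h^2)^{-1/2}\sum_{t=1}^n(h(X_t)-\psi(h))$ converges in
distribution to $N(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
MST's Assumption~3.2 requires income to have finite support or a density. It also
requires a state $\bar z$ with $P(\bar z,\bar z)>0$ in which the lowest incomes
occur. An irreducible chain with $P(\bar z,\bar z)>0$ is aperiodic, so
Theorem~\ref{t:erg} contains their Theorem~3.2. (Their weight $a+m_V$ and our $V$
are bounded by multiples of each other.) Aperiodicity cannot be weakened, since
part (1) implies it.
\end{remark}

\subsection{Tail Behavior}

For the tail we use the following condition.

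\begin{assumption}\label{a:tail}
For every $z\in\ZZ$,
\begin{enumerate}
\item[(i)] the limit $\alpha(z):=\lim_{a\to\infty}c^*(a,z)/a$ exists and is less
than one, and
\item[(ii)] $R(z,\hat\zeta)>0$ with positive probability.
\end{enumerate}
\end{assumption}

\begin{remark}
Part (i) follows from MST's Assumption~3.3. That assumption makes $c^*$ concave
in $a$, and it involves $(u')^{-1}(g_{c^*}(0,z))$, so $g_{c^*}(0,z)$ must lie in
the range of $u'$. By \eqref{eq:T}, $\sigma(a,z)>0$ for large $a$. Convexity of
$\sigma$ then gives $1-\alpha(z)\ge\sigma(a,z)/a>0$. Part (ii) is our only
addition.
\end{remark}

Let $G(z,\hat z,\hat\zeta):=R(\hat z,\hat\zeta)(1-\alpha(z))$. For $p\ge0$, define
the matrix
\[
  L_p(z,\hat z):=P(z,\hat z)\,
  \EE\big[G(z,\hat z,\hat\zeta)^p\,;\;G(z,\hat z,\hat\zeta)>1\big].
\]
Let $\lambda(p)$ be its spectral radius, with $\lambda(p)=\infty$ if some entry is
infinite.

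\begin{theorem}[Heavy tails]\label{t:tail}
Let Assumption~\ref{a:tail} hold, and let $a_\infty$ be wealth under a stationary
distribution $\psi$ of $Q$. The function $\lambda$ is convex. Suppose that
$a_\infty$ has unbounded support and that $1<\lambda(p)<\infty$ for some $p>0$,
and put $\kappa:=\inf\{p>0:\lambda(p)>1\}$. Then
\begin{equation}\label{eq:tail}
  \liminf_{a\to\infty}a^{\kappa+\epsilon}\,\PP\{a_\infty\ge a\}>0
  \qquad\text{for every }\epsilon>0.
\end{equation}
\end{theorem}

\section{Testing the Conditions}\label{s:ex}

The two examples below explain where we depart from MST. They are not used in the
proofs. In both, $u=\log$ and $\beta_t\equiv1/2$, so the inequality on marginal
utilities in Assumption~\ref{a:stat} holds with $\bar s=1/2$. We write
$g=g_{c^*}$.

\begin{example}[The constraint need not bind in state $\bar z$]\label{ex:bind}
Let $\ZZ=\{1,2\}$, $P(1,1)=P(1,2)=1/2$ and $P(2,1)=1$. Let $Y_t\equiv1$, and let
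the return be $1/10$ in state~1 and $6$ in state~2. Two consecutive returns have
product at most $0.6$, so $G_R<1$. All hypotheses of MST's Theorem~3.2 hold, and
$\bar z=1$ is the only possible choice. Since $c^*(1,z)\le1$, we have
$g(0,1)>3/2>u'(a)$ for all $a\ge1$. A household that starts with $a_0\ge1$
therefore saves at every visit to $\bar z$. This contradicts MST's Lemma~C.3,
according to which the constraint binds with positive probability while the chain
stays at $\bar z$. Theorem~\ref{t:erg} still applies.
\end{example}

\begin{example}[Assumption~\ref{a:tail}(ii) cannot be dropped]\label{ex:tail}
Let $\ZZ=\{1,2,3\}$, with returns $4$, $1/4$ and $0$ in the three states, and
\[
  P=\begin{pmatrix}1/16&15/16&0\\0&1/2&1/2\\1/16&15/16&0\end{pmatrix}.
\]
Income is uniform on $[1,2]$ in states 1 and 3. In state 2 it is one plus a
standard exponential variable, so stationary wealth is unbounded. Since
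$0<\EE_z\hat R<1/2$ for all $z$, Assumptions~\ref{a:opt} and \ref{a:stat} hold.
MST's Assumption~3.2 holds with $\bar z=1$, and logarithmic utility satisfies
their concavity condition (their Remark~2.1).

Lemma~\ref{l:drift} below gives $a/2\le c^*(a,z)\le a$. By \eqref{eq:T},
\[
  \frac2a\ge\frac1{c^*(a,1)}\ge
  \frac12\,\EE_1\frac{\hat R}{\hat R\,\sigma(a,1)+\hat Y}.
\]
Hence $\sigma(a,1)\to\infty$. Multiplying the second inequality by $\sigma(a,1)$
gives $\liminf_a\sigma(a,1)/c^*(a,1)\ge1/2$, that is, $1-\alpha(1)\ge1/3$. Thus
$G(1,1,\hat\zeta)\ge4/3$ and $(4/3)^p/16\le\lambda(p)<\infty$. All hypotheses of
MST's Theorem~3.3 are met.

On the other hand, $g(0,z)\le\EE_z[\hat R/\hat Y]<1/2$, so nothing is saved when
$a\le2$. State 1 is entered only from states 1 and 3. After the first visit to
state 3, therefore, $a_t=Y_t\le2$ whenever $Z_t\ne2$. It follows that the
stationary process satisfies $a_t\le a_{t-1}/8+Y_t$ at all dates. By iteration
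and Minkowski's inequality, $a_\infty$ has finite moments of every order, and
\eqref{eq:tail} fails. Large fortunes would grow in state 1, but they are
destroyed before they reach it.
\end{example}

\section{Conclusion}\label{s:con}

Time iteration is a min--max operation on marginal utilities, and this accounts
for the optimality theory of MST. The impatience condition $G_{\beta R}<1$ that
makes it a contraction also drives households to the borrowing constraint. Given
the drift supplied by Assumption~\ref{a:stat}, wealth is then geometrically
ergodic exactly when the exogenous chain is aperiodic. The Pareto lower bound
needs, in addition, that large fortunes can reach the states in which they grow.

\appendix

\section{Preliminaries}\label{s:prelim}

Let $\{\fF_t\}$ be the filtration generated by the chain and the innovations.
Since $\pi$ is everywhere positive, there is an $m<\infty$ that bounds
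$\EE\,Y(z,\hat\eta)$ and $\EE\,u'(Y(z,\hat\eta))$ for all $z$. In particular,
$Y_t>0$ almost surely. By independence of $\{\eta_t\}$, if $H\ge0$ depends only
on the chain and the other two innovation sequences, then
\begin{equation}\label{eq:indep}
  \EE_z[HY_t]\le m\,\EE_zH\quad\text{and}\quad
  \EE_z[Hu'(Y_t)]\le m\,\EE_zH\qquad(t\ge1).
\end{equation}

\begin{lemma}\label{l:w}
If $G_\varphi<1$, then $w_\varphi(z):=1+\sum_{n\ge1}\EE_z\,\varphi_1\cdots\varphi_n$
is finite, and $\EE_z\,\hat\varphi\,w_\varphi(\hat Z)\le\theta\,w_\varphi(z)$ for
some $\theta\in(0,1)$ and all $z$.
\end{lemma}

\begin{proof}
The root test gives $\sum_z\pi(z)w_\varphi(z)<\infty$, and $\pi>0$. By the Markov
property, $\EE_z\,\hat\varphi\,w_\varphi(\hat Z)=w_\varphi(z)-1$. Take any
$\theta\in(0,1)$ with $\theta\ge1-1/\max w_\varphi$.
\end{proof}

Two general results on Markov chains are needed, both only for
Theorem~\ref{t:erg}.

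\begin{theorem}[Harris; see Hairer and Mattingly, 2011, Theorem~1.2]\label{t:harris}
Let $\Pi$ be a stochastic kernel and $W\geq 0$ a finite measurable function with
$\Pi W\le\gamma W+(1-\gamma)D$, where $\gamma\in(0,1)$ and $D \geq 0$. Suppose that
there are $d>2D$, $\epsilon>0$ and a probability measure $\nu$ such that
$\Pi(x,\cdot)\ge\epsilon\nu$ whenever $W(x)\le d$. Then $\Pi$ has a unique
stationary distribution $\psi$, and there are $C<\infty$ and $\delta\in(0,1)$ such
that $|\Pi^kf-\psi(f)|\le C\delta^k(1+W)$ for all $k$ and all measurable $f$ with
$|f|\le1+W$.
\end{theorem}

\begin{theorem}[Meyn and Tweedie, 2009, Theorems 16.1.5 and 17.0.1]\label{t:mt}
Consider a Markov chain with stationary distribution $\psi$ that satisfies
\eqref{eq:Verg} for some $V\ge1$. Suppose that it is Harris recurrent: from every
initial state, it almost surely visits each set of positive $\psi$-measure
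infinitely often. Then parts (2) and (3) of Theorem~\ref{t:erg} hold, possibly with
larger $M<\infty$ and $\delta<1$.
\end{theorem}

\section{Proof of Section~\ref{s:opt} Results}

\begin{proof}[Proof of Proposition~\ref{p:minmax}]
The integrand in \eqref{eq:g} is continuous and decreasing in $s$. It is at most
$\hat\beta\hat R(u'(\hat Y)+\text{constant})$, which is integrable by
\eqref{eq:indep}. So $g_c$ is continuous and decreasing in $s$, and it is bounded
by $K_c:=\max_zg_c(0,z)<\infty$.

Fix $(a,z)$. The function $f_a(s):=u'(a-s)-g_c(s,z)$ is continuous and strictly
increasing on $[0,a)$, and it tends to infinity as $s\uparrow a$. In terms of
$s=a-\xi$, equation \eqref{eq:T} says that $f_a(s)\ge0$, with equality if $s>0$.
Its only solution is therefore $s_a:=\min\{s:f_a(s)\ge0\}$.

At $s=s_a$, the maximum in \eqref{eq:minmax} equals $u'(a-s_a)$. For $s>s_a$ its
first entry is larger. For $s<s_a$ its second entry is at least
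$g_c(s_a,z)=u'(a-s_a)$. This proves \eqref{eq:minmax}.

Raising $a$ lowers $f_a$, so $s_a=a-Tc(a,z)$ is increasing in $a$. It also lowers
the right side of \eqref{eq:minmax}, so $Tc(a,z)$ is increasing in $a$. Two
increasing functions with sum $a$ are both $1$-Lipschitz, so $Tc$ is continuous.
Finally, taking $s=0$ in \eqref{eq:minmax} gives
$u'(a)\le u'(Tc(a,z))\le u'(a)+K_c$. Hence $Tc\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
\textbf{Step 1: contraction.} Suppose that $|u'(c(a,z))-u'(d(a,z))|\le e(z)$ on
$\SS_0$. Then $|g_c(s,z)-g_d(s,z)|\le\EE_z\,\hat\beta\hat R\,e(\hat Z)$ for all $s$,
so \eqref{eq:minmax} gives
\[
  |u'(Tc(a,z))-u'(Td(a,z))|\le\EE_z\,\hat\beta\hat R\,e(\hat Z).
\]
Iterating from $e\equiv\rho(c,d)$ yields \eqref{eq:contr}, and $\theta_n\to0$ by
Lemma~\ref{l:w}.

Since $u'$ maps $(0,a]$ homeomorphically onto $[u'(a),\infty)$, the map
$c\mapsto u'\circ c-u'$ is an isometry from $\cC$ onto the set of bounded
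continuous $k\ge0$ for which $u'+k$ is decreasing in $a$. This set is closed in the
supremum norm, so $\cC$ is complete. If $\theta_n<1$, then $T^n$ has a unique fixed
point $c^*$. Since $Tc^*$ is also fixed by $T^n$, we have $Tc^*=c^*$. This proves
(1), and \eqref{eq:contr} with $d=c^*$ proves (3).

Write $g:=g_{c^*}$ and $K:=K_{c^*}$. Then $0\le g\le K$, and \eqref{eq:T} becomes the
Euler equation
\begin{equation}\label{eq:euler}
  u'(c^*(a,z))\ge g(\sigma(a,z),z),\quad\text{with equality if }\sigma(a,z)>0,
\end{equation}
where $\sigma(a,z)=a-c^*(a,z)$.

\textbf{Step 2: values are well defined.} Fix $(a,z)\in\SS_0$ and put $Y_0:=a$.
Under any feasible policy,
$Y_t\le a_t\le\tilde a_t:=\sum_{j=0}^tY_jR_{j+1}\cdots R_t$. Summing over $t\ge j$
first, and using the Markov property, \eqref{eq:indep} and Lemma~\ref{l:w}, we get
\begin{equation}\label{eq:sum}
  \sum_{t\ge0}\EE_zB_t\tilde a_t
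  =\sum_{j\ge0}\EE_zB_jY_j\,w_{\beta R}(Z_j)
  \le\big(a+m\,w_\beta(z)\big)\max w_{\beta R}<\infty.
\end{equation}
Concavity gives $u(1)-u'(x)\le u(x)\le u(1)+u'(1)x$. By the upper bound and
\eqref{eq:sum}, every value is well defined in $[-\infty,\infty)$ and can be summed
term by term. Since $u'(c^*(a_t,Z_t))\le u'(Y_t)+K$, the lower bound and
\eqref{eq:indep} show that $V_{c^*}(a,z)$ is finite.

\textbf{Step 3: optimality.} Let $(c_t,s_t)$ be consumption and saving under a
feasible policy $c$, and let $(c_t^*,s_t^*)$ be those under $c^*$. Put
$\Delta_t:=s_t-s_t^*$ and $\Delta_{-1}:=0$, so that
$c_t-c_t^*=R_t\Delta_{t-1}-\Delta_t$. Define
\[
  q_t:=B_t\,u'(c_t^*),\qquad
  \ell_t:=B_t\,g(s_t^*,Z_t)=\EE_z[\,q_{t+1}R_{t+1}\mid\fF_t\,].
\]
By \eqref{eq:euler}, either $q_t=\ell_t$, or $q_t>\ell_t$ and $\Delta_t=s_t\ge0$. In
both cases $q_t\Delta_t\ge\ell_t\Delta_t$. Concavity now gives
\begin{equation}\label{eq:tele}
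  B_tu(c_t)-B_tu(c_t^*)\le q_t(c_t-c_t^*)\le q_tR_t\Delta_{t-1}-\ell_t\Delta_t .
\end{equation}
The terms on the right are integrable, because
\[
  \EE_z\,q_{t+1}R_{t+1}|\Delta_t|=\EE_z\,\ell_t|\Delta_t|\le K\,\EE_zB_t\tilde a_t .
\]
Their expectations telescope: the sum over $t\le N$ is $-\EE_z\,\ell_N\Delta_N$, which
tends to zero by the last bound and \eqref{eq:sum}. Hence
$V_c(a,z)\le V_{c^*}(a,z)$. If $c(a,z)\ne c^*(a,z)$, then the first inequality in
\eqref{eq:tele} is strict at $t=0$, so $V_c(a,z)<V_{c^*}(a,z)$. As $(a,z)$ was
arbitrary, (2) follows.
\end{proof}

\section{Proof of Section~\ref{s:dyn} Results}

By Proposition~\ref{p:minmax}, $\sigma$ is continuous and increasing in $a$. Write
$s_t:=\sigma(a_t,Z_t)$. For a fixed realization of the shocks, \eqref{eq:law} shows
that $a_t$ and $s_t$ are increasing in $a_0$.

\begin{lemma}\label{l:drift}
Under Assumption~\ref{a:stat}, $\sigma(a,z)\le\bar sa$. Moreover, with
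$W(a,z):=w_{\bar sR}(z)\,a$, there are $\theta\in(0,1)$ and $D<\infty$ such that
\begin{equation}\label{eq:drift}
  Q^tW\le\theta^tW+(1-\theta^t)D\qquad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $c\in\cC$ satisfies $c(a,z)\ge(1-\bar s)a$ on $\SS_0$. Then
\[
  g_c(\bar sa,z)\le\EE_z\,\hat\beta\hat R\,u'\big(\hat R\bar s(1-\bar s)a\big)
  \le u'\big((1-\bar s)a\big).
\]
Taking $s=\bar sa$ in \eqref{eq:minmax} shows that $Tc(a,z)\ge(1-\bar s)a$. Iterating
from $c(a,z)=a$ gives the same bound for $c^*$.

Since $G_{\bar sR}<1$, Lemma~\ref{l:w} applies to $w:=w_{\bar sR}$ and yields
\[
  QW(a,z)\le\EE_z\,w(\hat Z)(\bar s\hat Ra+\hat Y)\le\theta W(a,z)+m\max w .
\]
Iterate this inequality, with $D:=m\max w/(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stat}]
Since $\sigma$ is continuous, $Q$ maps bounded continuous functions to bounded
continuous functions. Since $W(a,z)\ge a$, \eqref{eq:drift} makes the averages
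$n^{-1}\sum_{t<n}Q^t(x,\cdot)$ tight. Any weak limit point is stationary (the
Krylov--Bogolyubov argument).
\end{proof}

\begin{lemma}\label{l:bind}
For each $x\in\SS$ there are $k\ge0$ and $z^*\in\ZZ$ with
$\PP_x\{s_k=0,\,Z_k=z^*\}>0$.
\end{lemma}

\begin{proof}
Otherwise $s_t>0$ for all $t$ almost surely, and \eqref{eq:euler} gives
$u'(c^*(X_t))=g(s_t,Z_t)\le K$. Iterating this equality,
\[
  0<u'(c^*(x))=\EE_x\,\beta_1R_1\cdots\beta_tR_t\,u'(c^*(X_t))\le K\theta_t\to0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l:minor}
If $P$ is aperiodic, then for each $d>0$ there are $N\geq 1$, $\epsilon>0$ and
$z^*\in\ZZ$ such that $Q^N(x,\cdot)\ge\epsilon\,Q((0,z^*),\cdot)$ for all
$x\in[0,d]\times\ZZ$.
\end{lemma}

\begin{proof}
Choose $j$ such that all entries of $P^j$ are positive, and fix any $z'\in\ZZ$. For
$d'$ large enough,
\[
  \epsilon_1:=\min_z\PP_{d,z}\{a_j\le d',\,Z_j=z'\}>0 .
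\]
Lemma~\ref{l:bind} supplies $k$ and $z^*$ with
$\epsilon_2:=\PP_{d',z'}\{s_k=0,\,Z_k=z^*\}>0$. Lowering initial wealth can only
raise these two probabilities. By the Markov property,
\[
  \PP_x\{s_{j+k}=0,\,Z_{j+k}=z^*\}\ge\epsilon_1\epsilon_2
  \qquad\text{for all }x\in[0,d]\times\ZZ .
\]
On this event, by \eqref{eq:law}, the next state has conditional law
$Q((0,z^*),\cdot)$. Take $N=j+k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:erg}]
Fix $d>2D$ and take $N$ from Lemma~\ref{l:minor}. Since
$\{W\le d\}\subset[0,d]\times\ZZ$, that lemma and \eqref{eq:drift} allow us to apply
Theorem~\ref{t:harris} to $Q^N$. Let $\psi$ be the unique stationary distribution of
$Q^N$. Then $\psi Q$ is also stationary for $Q^N$, so $\psi Q=\psi$. Every stationary
distribution of $Q$ is stationary for $Q^N$, so there is no other.

If $|f|\le V$, then $|Q^jf|\le(1+D)(1+W)$ for all $j$, by \eqref{eq:drift}. Writing
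$t=kN+j$ with $0\le j<N$, we obtain
\[
  |Q^tf-\psi(f)|=|Q^{kN}(Q^jf)-\psi(Q^jf)|\le C(1+D)\,\delta^k(1+W).
\]
Since $1+W$ is at most a constant multiple of $V$, this is \eqref{eq:Verg} with rate
$\delta^{1/N}$.

Parts (2) and (3) follow from Theorem~\ref{t:mt} once we check Harris recurrence. Let
$\psi(E)>0$ and $f(x):=\PP_x\{X_t\in E\text{ infinitely often}\}$. Then
$f=Q^tf\to\psi(f)$, so $f$ is constant. The constant is at least
$\lim_tQ^t(x,E)=\psi(E)>0$, and by L\'evy's zero--one law it is zero or one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
The entries of $L_p$ increase with $p$, so $\lambda$ is increasing. Where $L_p$ is
finite, the sum of the entries of $L_p^n$ is log-convex in $p$ by H\"older's
inequality, and its $n$-th root tends to $\lambda(p)$. Hence $\lambda$ is convex (as in
Kingman, 1961). By monotonicity and the definition of $\kappa$, there is a positive
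$p<\kappa+\epsilon$ with $1<\lambda(p)<\infty$. Fix such a $p$.

Let $F_z(x):=\psi([x,\infty)\times\{z\})$. Since $a_\infty$ is unbounded, some $F_z$ is
everywhere positive. If $P(z,\hat z)>0$, then $F_{\hat z}$ is too, by stationarity:
$\sigma(a,z)\to\infty$ as $a\to\infty$, and $R(\hat z,\hat\zeta)$ is positive with
positive probability. By irreducibility, every $F_z$ is everywhere positive.

Let $A_n(z,\hat z,\hat\zeta)$ equal $(1-1/n)G(z,\hat z,\hat\zeta)$ when that number
lies in $[1+1/n,\,n]$, and zero otherwise. By dominated convergence, the matrices with
entries $P(z,\hat z)\,\EE A_n^p$ converge to $L_p$. Fix $n\geq 2$ such that this
matrix, call it $L$, has spectral radius above one. By the Perron--Frobenius theorem,
$vL\ge v$ for some nonzero row vector $v\ge0$.

Choose $\bar a>0$ such that $\sigma(a,z)\ge(1-1/n)(1-\alpha(z))a$ for all $a\ge\bar a$
and all $z$. Then $\hat a\ge A_na$ whenever $a\ge\bar a$, and stationarity gives
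\begin{equation}\label{eq:F}
  F_{\hat z}(x)\ge\sum_zP(z,\hat z)\,\EE\big[F_z(x/A_n)\,;\;A_n>0\big]
  \qquad(x\ge n\bar a).
\end{equation}
Since each $F_z(n\bar a)$ is positive, there is a $C>0$ such that
\begin{equation}\label{eq:claim}
  F_z(x)\ge C\,v(z)\,x^{-p}\quad\text{for all }z
\end{equation}
when $x\in[\bar a,n\bar a]$. Suppose that \eqref{eq:claim} holds on $[\bar a,b]$ for
some $b\ge n\bar a$, and let $b<x\le(1+1/n)b$. Then $x/A_n\in[\bar a,b]$ whenever
$A_n>0$, so \eqref{eq:F} yields
\[
  F_{\hat z}(x)\ge C\,(vL)(\hat z)\,x^{-p}\ge C\,v(\hat z)\,x^{-p}.
\]
By induction, \eqref{eq:claim} holds for all $x\ge\bar a$. Summing over $z$ gives
\eqref{eq:tail}.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

A\c{c}{\i}kg\"oz, \"O. T. (2018): ``On the existence and uniqueness of stationary
equilibrium in Bewley economies with production,'' \emph{Journal of Economic Theory},
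173, 18--55.

Beare, B. K. and A. A. Toda (2022): ``Determination of Pareto exponents in economic
models driven by Markov multiplicative processes,'' \emph{Econometrica}, 90,
1811--1833.

Benhabib, J., A. Bisin and S. Zhu (2015): ``The wealth distribution in Bewley economies
with capital income risk,'' \emph{Journal of Economic Theory}, 159, 489--515.

Coleman, W. J. (1990): ``Solving the stochastic growth model by policy-function
iteration,'' \emph{Journal of Business and Economic Statistics}, 8, 27--29.

Foss, S., V. Shneer, J. P. Thomas and T. Worrall (2018): ``Stochastic stability of
monotone economies in regenerative environments,'' \emph{Journal of Economic Theory},
173, 334--360.

Hairer, M. and J. C. Mattingly (2011): ``Yet another look at Harris' ergodic theorem
for Markov chains,'' in \emph{Seminar on Stochastic Analysis, Random Fields and
Applications VI}, Birkh\"auser, 109--117.

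Kingman, J. F. C. (1961): ``A convexity property of positive matrices,''
\emph{Quarterly Journal of Mathematics}, 12, 283--284.

Krusell, P. and A. A. Smith (1998): ``Income and wealth heterogeneity in the
macroeconomy,'' \emph{Journal of Political Economy}, 106, 867--896.

Li, H. and J. Stachurski (2014): ``Solving the income fluctuation problem with
unbounded rewards,'' \emph{Journal of Economic Dynamics and Control}, 45, 353--365.

Ma, Q., J. Stachurski and A. A. Toda (2020): ``The income fluctuation problem and the
evolution of wealth,'' \emph{Journal of Economic Theory}, 187, 105003.

Ma, Q., J. Stachurski and B. Wu (2026): ``Risk sensitivity and stationary equilibrium
in incomplete markets,'' arXiv:2610.30956.

Ma, Q. and A. A. Toda (2021): ``A theory of the saving rate of the rich,''
\emph{Journal of Economic Theory}, 192, 105193.

Meyn, S. P. and R. L. Tweedie (2009): \emph{Markov Chains and Stochastic Stability},
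2nd ed., Cambridge University Press.

Stokey, N. L., R. E. Lucas and E. C. Prescott (1989): \emph{Recursive Methods in
Economic Dynamics}, Harvard University Press.

Toda, A. A. (2021): ``Perov's contraction principle and dynamic programming with
stochastic discounting,'' \emph{Operations Research Letters}, 49, 815--819.

\endgroup

\end{document}
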